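\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypothesisA}{Hypothesis A}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Homotopic simple loops on 2-bridge spheres]
{A short proof of the Lee--Sakuma theorem on homotopic simple loops on 2-bridge spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F06, 57K10}

\begin{abstract}
In a series of three papers, Lee and Sakuma determined which essential simple loops on a 2-bridge sphere are homotopic in the link complement. We give a short proof of the main theorem of the third paper. It attaches a height to each letter of an annular diagram and compares two counts. The proof is independent of the first two papers, and it needs neither induction on continued fractions nor modification of diagrams. It applies to every hyperbolic 2-bridge link except the figure-eight knot, the knot $5_2$ and the Whitehead link.
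\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a 2-bridge link, and let $S$ be its bridge sphere with the four points of $K$ removed. Lee and Sakuma determined which essential simple loops on $S$ are null-homotopic in $S^3-K$ \cite{LS}, and then which pairs of them are homotopic \cite{LS1,LS2,LS3}. The purpose of this paper is to give a short proof of the main theorem of \cite{LS3}.

The paper \cite{LS1} establishes a structure theorem for annular diagrams and settles the torus links, and \cite{LS2} settles two further families. In \cite{LS3}, two more families are treated by case analysis. The general case is then reduced to these five families by transforming diagrams and by induction on a continued fraction. The small cancellation conditions behind this work were reproved, with a different induction, by Kim and Lee \cite{KL}. We know of no other proof of the theorem of \cite{LS3}.

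We keep the starting point of Lee and Sakuma, namely reduced annular diagrams over the upper presentation. Our marks take the place of their subsequences $S_1$ and $S_2$, and Proposition~\ref{prop:flat} is a version of their structure theorem \cite[Section~4]{LS1}. What is new is the use of heights as weights. This shows that all vertices are mixing in the sense of \cite{LS3}, and it reduces the theorem to one inequality about a line in $\RR^2$. The weighted count is in the spirit of the weight test of Gersten \cite{Ge} and Pride \cite{Pr}. The coding of a line by a rotation, and its balance property, go back to Morse and Hedlund \cite{MH}. Our use of regions free of lattice points resembles the empty rectangles of Gu\'eritaud \cite{Gu}. The only results we assume are the upper presentation and the existence of reduced diagrams.

Section~\ref{sec:main} states the result, and Section~\ref{sec:prelim} introduces heights. In Section~\ref{sec:technical} we derive an inequality for the two boundary components of an annular diagram. In Section~\ref{sec:key} we prove the opposite inequality for each component separately. The two are compared in Section~\ref{sec:proof}.

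\section{Main result}
\label{sec:main}

Identify $S$ with the quotient of $\RR^2-\ZZ^2$ by the group generated by the half-turns about the points of $\ZZ^2$. A line of rational or infinite slope $s$ missing $\ZZ^2$ projects to a simple loop $\alpha_s$. The 2-bridge link $K(r)$ is the sum of the rational tangles of slopes $\infty$ and $r$, and its group is
\[
G(K(r))=\pi_1(S)/\langle\langle\alpha_\infty,\alpha_r\rangle\rangle .
\]
Throughout, $r=q/p$ is in lowest terms and $0<r<1$. Its Farey parents $r_1=q_1/p_1<r<r_2=q_2/p_2$ satisfy
\begin{equation}\label{eq:parents}
p_1+p_2=p,\qquad qp_1-pq_1=pq_2-qp_2=1 .
\end{equation}
Put $I_1(r)=[0,r_1]$ and $I_2(r)=[r_2,1]$. Every simple loop $\alpha_s$ that is not null-homotopic in $S^3-K(r)$ is homotopic to one with slope in these intervals (\cite[Proposition~4.6]{ORS}, \cite[Lemma~7.1]{LS}). This leads to the question studied by Lee and Sakuma.

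\begin{question}
Can two different rational slopes in $I_1(r)\cup I_2(r)$ give the same unoriented free homotopy class in $S^3-K(r)$?
\end{question}

\begin{maintheorem}\label{thm:main}
Let $r=q/p$ with $1<q<p-1$ and $p\ge 9$. If $s\ne s'$ are rational numbers in $I_1(r)\cup I_2(r)$, then $\alpha_s$ and $\alpha_{s'}$ are not homotopic in $S^3-K(r)$ as unoriented loops.
\end{maintheorem}

This contains the main theorem of \cite{LS3}, which is the following statement.

\begin{corollary}
The conclusion of Main Theorem~\ref{thm:main} holds for every rational $r$ with $0<r\le 1/2$ that is not of the form
\[
\frac1n,\quad \frac{n}{2n+1},\quad \frac{2}{2n+1},\quad \frac{n+1}{3n+2}\quad\text{or}\quad \frac{3}{3n+2}
\]
for an integer $n\ge2$.
\end{corollary}

\begin{proof}
Here $1<q\le p/2<p-1$. The only such fractions with $p\le 8$ are $2/5$, $2/7$, $3/7$ and $3/8$, and all four are excluded.
\end{proof}

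Main Theorem~\ref{thm:main} also covers the families of \cite{LS2}, apart from the figure-eight knot, the knot $5_2$ and the Whitehead link. We do not reprove the results of \cite{LS1,LS2} for these three links or for the torus links.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The upper presentation and diagrams}

For a rational number $\rho\in[0,1]$ with denominator $p_\rho$, put
\[
u_\rho=a^{\epsilon_0}b^{\epsilon_1}\cdots a^{\epsilon_{2p_\rho-2}}b^{\epsilon_{2p_\rho-1}},
\qquad \epsilon_i=(-1)^{\lfloor i\rho\rfloor}.
\]
This word records how a line of slope $\rho$ crosses the vertical lattice lines. It represents $\alpha_\rho$ in the free group $\pi_1(S)/\langle\langle\alpha_\infty\rangle\rangle=F(a,b)$, so $G(K(r))=\langle a,b\mid u_r\rangle$ (see \cite[Proposition~1]{Ri} or \cite[Lemma~4.7]{LS}). In the cyclic word $u_\rho$, the exponent changes at a proportion $\rho$ of the places between consecutive letters. Hence $u_s$ is not conjugate to $u_{s'}^{\pm1}$ in $F(a,b)$ when $s\ne s'$.

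We regard a \emph{diagram} as a finite connected graph in $S^2$, made of oriented \emph{unit segments} labelled $a$ or $b$. Its complementary regions are the \emph{faces}. One face (for a \emph{disk diagram}) or two faces (for an \emph{annular diagram}) are called \emph{exterior}. The others are \emph{ordinary}, and have cyclic boundary label $u_r^{\pm1}$. The diagram is \emph{reduced} if there is no unit segment with ordinary faces on both sides whose labels are identical when read from that segment in the same direction along it.

\begin{lemma}[{\cite[Chapter~V, Theorem~1.1, Lemmas~2.1 and~5.2]{LyS}}]\label{lem:diagram}
Let $w$ and $w'$ be nonempty cyclically reduced words.
\begin{enumerate}
\item If $w=1$ in $G(K(r))$, then there is a reduced disk diagram whose exterior face has label $w$.
\item If $w$ and $w'$ are nontrivial and conjugate in $G(K(r))$, but not conjugate in $F(a,b)$, then there is a reduced annular diagram whose exterior faces have labels $w$ and $w'^{-1}$.
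\end{enumerate}
\end{lemma}

The following hypothesis is in force until the end of Section~\ref{sec:key}.

\begin{hypothesisA}
We are given a reduced diagram $M$ that is either a disk diagram with exterior label $u_s^{\pm1}$, or an annular diagram with exterior labels $u_s^{\pm1}$ and $u_{s'}^{\pm1}$. Here $s$ and $s'$ are distinct rational numbers in $I_1(r)\cup I_2(r)$.
\end{hypothesisA}

\subsection{Heights}

A face with label $u_\rho^{\pm1}$ has \emph{slope} $\rho$. A \emph{side} of a unit segment is one of its two occurrences in the boundary cycles of the faces. A \emph{corner} is a place where a boundary cycle passes from one side to the next.

\begin{definition}
The \emph{carry} $\kappa$ of a corner is $1$ if the exponent of the boundary label changes there, and $0$ otherwise. In a face of slope $\rho$, consider the side corresponding to the letter of $u_\rho$ with exponent $\epsilon_i$, and let $\theta_i\in(0,1)$ be the fractional part of $i\rho+1/(2p_\rho)$. The \emph{height} of this side is $\theta_i$ when it is traversed in the direction that reads $u_\rho$, and $1-\theta_i$ when it is traversed in the opposite direction.
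\end{definition}

The heights of the two sides of a unit segment will always be compared using one common direction along the segment.

\begin{lemma}\label{lem:heights}
\begin{enumerate}
\item Traverse the boundary of a face of slope $\rho$ in either direction. If consecutive sides have heights $\theta,\theta'$ and the corner between them has carry $\kappa$, then $\theta'=\theta+\rho-\kappa$.
\item At an endpoint of a unit segment, the number of corners is even, and so is the number of corners of carry $1$.
\item If both sides of a unit segment are ordinary, their heights differ.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The integer $\lfloor i\rho+1/(2p_\rho)\rfloor=\lfloor i\rho\rfloor$ increases by $1$ when the exponent changes, and is otherwise constant. This proves the formula in one direction. The formula is unchanged when $(\theta,\theta')$ is replaced by $(1-\theta',1-\theta)$.

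(2) Every corner, exterior or not, lies between an $a$-segment and a $b$-segment. So the number of corners is even. A corner has carry $0$ exactly when one of its segments is incoming and the other is outgoing. This happens an even number of times around the point.

(3) By (1), $\kappa=\lfloor\theta+r\rfloor$. So the letter and height of one side determine the whole label of its ordinary face, read from that side. Equal heights would contradict that $M$ is reduced.
\end{proof}

\begin{remark}\label{rem:mirror}
From now on we forget the letters. Besides Lemma~\ref{lem:heights}, we use only that heights lie in $(0,1)$, that reversal changes $\theta$ to $1-\theta$, and that an ordinary face has $2p$ sides whose heights are odd multiples of $1/(2p)$. All these facts survive the substitution
\[
(\rho,\theta,\kappa)\longmapsto(1-\rho,\,1-\theta,\,1-\kappa).
\]
It replaces $r$ by $1-r$, and takes slopes in $I_2(r)$ to slopes in $I_1(1-r)$. The words ``by symmetry'' refer to this substitution.
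\end{remark}

\section{Technical lemmas for edges and vertices}
\label{sec:technical}

A \emph{vertex} of $M$ is a point of degree greater than $2$, and hence of degree at least $4$. Vertices exist. Otherwise $M$ would be a circle, and its two faces would have the same slope, namely the mean carry along the circle; but $r$, $s$ and $s'$ are distinct.

The vertices cut $M$ into \emph{edges}. Let $\ell(e)$ be the number of unit segments in an edge $e$. We call $e$ an \emph{inner edge} if both of its sides are ordinary, and a \emph{boundary edge} if exactly one is. At a point of degree $2$ the two carries agree, by Lemma~\ref{lem:heights}(2). Thus the two sides of an edge have the same sequence of carries.

\subsection{Edges}

In an ordinary face, any $p$ consecutive sides take each of the $p$ possible heights once. We call an ordinary side a \emph{low mark} if its height is $1/(2p)$, and a \emph{high mark} if its height is $1-1/(2p)$. Reversing the direction exchanges the two types. Each ordinary face has four marks, alternately low and high. By \eqref{eq:parents},
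\begin{itemize}
\item from a low mark to the next mark there are $p_2$ steps, with total carry $q_2-1$;
\item from a high mark to the next mark there are $p_1$ steps, with total carry $q_1+1$.
\end{itemize}

\begin{lemma}\label{lem:edges}
Let $e$ be an edge with a chosen direction.
\begin{enumerate}
\item If $e$ is inner, then the heights on one side exceed those on the other by a constant $d(e)\ge 1/p$, and
\[
\ell(e)/p+d(e)\le 1 .
\]
The higher side has no low mark, and the lower side has no high mark. In particular, each side has at most one mark.
\item If $e$ is a boundary edge, then it has at most two marks. If it has two, the first is low when the exterior slope lies in $I_1(r)$, and high when it lies in $I_2(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:heights}, the difference of heights is a constant nonzero multiple of $1/p$. The statements about marks follow, since marks alternate. The lower side misses one height, so its heights are distinct. They lie in $(0,1-d(e))$, which contains only $p-p\,d(e)$ possible heights.

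(2) By symmetry, let the exterior slope be $s\le r_1$. Suppose that a high mark on $e$ is followed by a low mark. If $\theta$ is the exterior height at the high mark, then the exterior height at the next mark is
\[
\theta+p_1s-(q_1+1)\le\theta-1<0,
\]
which is impossible. Since marks alternate, the assertion follows.
\end{proof}

Let $V$, $E$ and $F$ be the numbers of vertices, edges and ordinary faces.

\begin{proposition}\label{prop:flat}
The diagram $M$ is annular, and $V+F=E$. Every vertex has degree $4$. Every edge is either an inner edge with one mark on each side, or a boundary edge with two marks.
\end{proposition}

\begin{proof}
Counting ends of edges gives $4V\le 2E$. Counting marks gives $4F\le 2E$, by Lemma~\ref{lem:edges}. If $k\in\{1,2\}$ is the number of exterior faces, Euler's formula gives $2-k=V+F-E\le0$. So $k=2$ and both inequalities are equalities. In particular every edge has two marks, so no edge has two exterior sides.
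\end{proof}

\subsection{Vertices}

Fix a vertex $v$, and direct the four edge ends at $v$ away from $v$. At an ordinary corner of $v$, consider the first mark of its face on each of the two edges. These are consecutive marks of the face, read in opposite directions, so they have the same type. We call the corner \emph{low} or \emph{high} accordingly. We call an exterior corner \emph{high} if its slope lies in $I_1(r)$, and \emph{low} if it lies in $I_2(r)$.

By Lemma~\ref{lem:edges}, each edge end lies between a high corner and a low corner. Let $\theta$ and $\rho$ be the initial height and the slope on the side of the high corner, and let $\theta'$ and $\rho'$ be those on the side of the low corner. Define the \emph{weight} of the edge end by
\[
\delta=(\theta-\rho/2)-(\theta'-\rho'/2).
\]
The symmetry of Remark~\ref{rem:mirror} exchanges high and low, and preserves weights.

Both ends of an inner edge $e$ have weight $d(e)$. Along a boundary edge $e$ of exterior slope $s\le r_1$, the exterior height minus the ordinary height decreases by $r-s$ at each step. Hence the weights of its two ends add up to $(\ell(e)-1)(r-s)+(r-s)$. By symmetry, for every boundary edge this sum is
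\begin{equation}\label{eq:ends}
\ell(e)\,|r-s| .
\end{equation}

\begin{lemma}\label{lem:vertex}
At every vertex, the four weights add up to $2$. The low corners have carry $1$, and the high corners have carry $0$.
\end{lemma}

\begin{proof}
Let $\theta_1,\theta_2$ be the two outward heights at a corner of slope $\rho$ and carry $\kappa$. Lemma~\ref{lem:heights}(1) gives $\theta_2=(1-\theta_1)+\rho-\kappa$, that is, $(\theta_1-\rho/2)+(\theta_2-\rho/2)=1-\kappa$. Summing over the four corners with alternating signs, we get
\[
\sum\delta=\sum_{\text{low}}\kappa-\sum_{\text{high}}\kappa .
\]
The right side is at most $2$, and is even by Lemma~\ref{lem:heights}(2). So it suffices to show that $\sum\delta>0$.

Exterior corners are never adjacent, so those at the given vertex all have the same type. By symmetry we may assume that both low corners are ordinary. We show that the two weights next to a low corner have positive sum.

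An end of an inner edge has weight at least $1/p$. For an end of a boundary edge, the exterior slope $s$ satisfies $r-s\ge r-r_1=1/(pp_1)$. At its low mark, the exterior height minus the ordinary height exceeds $-1/(2p)$. So, if $j$ unit segments precede this mark, then
\[
\delta>-\frac1{2p}+\Bigl(j+\frac12\Bigr)\frac1{pp_1}.
\]
The sum is therefore positive if at least one of the two edges is inner. Suppose that both are boundary edges, with corresponding numbers $j$ and $j'$. Passing through the corner from one mark to the other, we go from a high mark to a low mark. Hence $j+j'+1=p_1$, and the sum exceeds $-1/p+p_1/(pp_1)=0$.
\end{proof}

For an exterior face $D$ of slope $s$, with $t$ edges and $n$ unit segments, put
\[
\Delta(D)=2p-\frac nt\,\bigl(1+p\,|r-s|\bigr).
\]

\begin{proposition}\label{prop:global}
If the exterior faces $D$ and $D'$ have $t$ and $t'$ edges, then $t\Delta(D)+t'\Delta(D')\le0$.
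\end{proposition}

\begin{proof}
Write $s(e)$ for the exterior slope of a boundary edge $e$. The sum of all weights is $2V$, and the number of ordinary sides is $2pF$. With \eqref{eq:ends}, this gives
\[
2E=2V+2F=\sum_{e\text{ inner}}2\Bigl(d(e)+\frac{\ell(e)}p\Bigr)
+\sum_{e\text{ boundary}}\ell(e)\Bigl(|r-s(e)|+\frac1p\Bigr).
\]
Each term of the first sum is at most $2$, by Lemma~\ref{lem:edges}(1). So the second sum is at least $2(t+t')$. Multiplying by $p$ gives the assertion.
\end{proof}

\section{Key result for an exterior face}
\label{sec:key}

The aim of this section is the following estimate in the opposite direction.

\begin{proposition}\label{prop:local}
Suppose that $1<q<p-1$ and $p\ge9$, and let $D$ be an exterior face of slope $s\in I_1(r)$. Then $\Delta(D)\ge0$. Equality is possible only if $s=r-1/p$ and $q\in\{2,(p+1)/2\}$.
\end{proposition}

We keep these assumptions throughout the section.

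\subsection{The lattice points of an edge}

Run periodically around $D$, numbering the unit segments by $i\in\ZZ$. By Lemma~\ref{lem:heights}(1), there is an affine function $g$ of slope $s$ such that the $i$-th height is the fractional part of $g(i)$, and the next carry is $\lfloor g(i+1)\rfloor-\lfloor g(i)\rfloor$. For $Z=(i,j)\in\ZZ^2$ put
\[
f(Z)=j-g(i),\qquad \lambda(Z)=j-si,\qquad X(Z)=i,\qquad Y(Z)=pj-qi .
\]
Then $f$ never vanishes on $\ZZ^2$, and $\lambda$ is its linear part.

Let $e$ be an edge of $D$, made of the segments $i_0,\dots,i_1$. The ordinary face along $e$ is described in the same way by an affine function $g_e$ of slope $r$. As the carries along $e$ agree, we may normalize it so that
\begin{equation}\label{eq:floors}
\lfloor g_e(i)\rfloor=\lfloor g(i)\rfloor\qquad(i_0\le i\le i_1).
\end{equation}
Let $i_*$ be the position of the low mark on $e$; the high mark is at $i_*+p_2$. Define four lattice points
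\begin{align*}
P&=(i_0-1,\lfloor g(i_0)\rfloor), & L&=(i_*,\lfloor g(i_*)\rfloor),\\
U&=L+(p_2,q_2), & Q&=(i_1+1,\lfloor g(i_1)\rfloor+1).
\end{align*}

The graph of $g_e$ is the line $Y=Y(L)+\frac12=Y(U)-\frac12$. So $f(L)<0<f(U)$, by \eqref{eq:floors}. At both ends of $e$, the exterior corner has carry $0$ and the ordinary corner has carry $1$, by Lemma~\ref{lem:vertex}. Hence $P$ lies below the graph of $g$ and above that of $g_e$, while $Q$ lies above the graph of $g$ and below that of $g_e$. Thus $f(P)<0<f(Q)$, and
\[
X(P)<X(L),\quad Y(P)>Y(L),\qquad X(U)<X(Q),\quad Y(U)>Y(Q).
\]
Moreover, if $P'$ is the point $P$ of the next edge, then $P'=Q-(1,1)$.

Since $s<r$, we have $g(i)>g_e(i)$ for $i\le X(P)$, and $g(i)<g_e(i)$ for $i\ge X(Q)$. Together with \eqref{eq:floors}, this gives, for all $Z\in\ZZ^2$,
\begin{align}
X(Z)<X(Q),\ \ Y(Z)<Y(U)\ &\Longrightarrow\ f(Z)<0,\label{eq:below}\\
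X(Z)>X(P),\ \ Y(Z)>Y(L)\ &\Longrightarrow\ f(Z)>0.\label{eq:above}
\end{align}

\subsection{A lattice path}

Identify a reduced fraction $j/i$ with the vector $(i,j)$. Start with the interval $[0/1,1/1]$, and repeatedly split at the mediant and keep the part containing $r$, until $[r_1,r_2]$ is reached. The left endpoint rises from $0$ to $r_1$, and $r_1>0$ because $q>1$. So at some step, with right endpoint $B$, the left endpoint moves from $A_-$ to $A_+=A_-+B$, where, as fractions,
\begin{equation}\label{eq:order}
0\le A_-\le s\le A_+<r<r_2\le B\le 1 .
\end{equation}
We have $\det(A_-,A_+)=\det(A_\pm,B)=1$. The function $X$ is positive on all three vectors, and
\[
Y(A_\pm)<0<Y(B),\qquad \lambda(A_-)\le0\le\lambda(A_+).
\]
Put
\[
\mu=\lambda(B)=\lambda(A_+)-\lambda(A_-)>0,\qquad
\Sigma=\{Z\in\ZZ^2: 0<f(Z)<\mu\}.
\]

Each coset of $\ZZ B$ contains exactly one point of $\Sigma$. If $Z\in\Sigma$, then this point in the next coset is $Z+A_+$ or $Z+A_-$. Therefore $\Sigma$ is a bi-infinite path with steps $A_+$ and $A_-$, along which $X$ increases and $Y$ decreases.

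\begin{lemma}\label{lem:path}
\begin{enumerate}
\item The patterns $A_+A_+$ and $A_-A_-$ do not both occur in the path.
\item There are integers $m_+,m_-\ge0$ with
\[
(p_2,q_2)=B+m_+A_+,\qquad (1,1)=B-m_-A_- .
\]
\item For each edge of $D$, the points $P+B$ and $P'+B$ lie in $\Sigma$, and the steps between them are
\[
*\ \underbrace{A_+\cdots A_+}_{m_+}\ *\ \underbrace{A_-\cdots A_-}_{m_-},
\]
where each $*$ is a single step.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two patterns require $2\lambda(A_+)<\mu$ and $-2\lambda(A_-)<\mu$, respectively. Adding these gives $2\mu<2\mu$.

(2) Apply \eqref{eq:below} to $U-B$ and $Q-B$, and \eqref{eq:above} to $P+B$ and $L+B$. It follows that
\[
U,\ Q,\ P+B,\ L+B\in\Sigma ,
\]
and likewise $P'+B\in\Sigma$. Hence the vectors $U-L=(p_2,q_2)$ and $Q-P'=(1,1)$ both have $\lambda<2\mu$. By \eqref{eq:order}, they can be written as $\beta B+m_+A_+$ and $\beta'B-m_-A_-$, with integers $\beta,\beta'\ge1$ and $m_\pm\ge0$. Their $\lambda$-values are at least $\beta\mu$ and $\beta'\mu$, so $\beta=\beta'=1$.

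(3) A point of the path strictly between $U$ and $Q$ would violate \eqref{eq:below}. If $Z$ were strictly between $P+B$ and $L+B$, then $Z-B$ would violate \eqref{eq:above}. So $P+B\to L+B$ and $U\to Q$ are single steps. By (2), $U=(L+B)+m_+A_+$ and $P'+B=Q+m_-A_-$. The intermediate points of these two straight runs lie in $\Sigma$ by convexity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

Let $\tau_\pm$ be the average, over the $t$ edges of $D$, of the number of stars equal to $A_\pm$. Thus $\tau_\pm\ge0$ and $\tau_++\tau_-=2$. One circuit of $D$ translates $P$ by $(n,sn)$, so
\begin{equation}\label{eq:period}
\frac nt\,(1,s)=(m_++\tau_+)A_++(m_-+\tau_-)A_- .
\end{equation}

Put $x=X(A_-)$ and $y=-Y(A_+)$; these are positive integers. Since $X(1,1)=Y(p_2,q_2)=1$, Lemma~\ref{lem:path}(2) gives $X(B)=1+m_-x$ and $Y(B)=1+m_+y$. Hence
\[
X(A_+)=x+1+m_-x,\qquad -Y(A_-)=y+1+m_+y .
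\]
The linear map $(X,Y)$ has determinant $p$, and $\det(A_-,A_+)=1$. Therefore
\begin{equation}\label{eq:p}
p=(x+1+m_-x)(y+1+m_+y)-xy .
\end{equation}
Applying $X-Y$ to \eqref{eq:period}, we obtain
\[
2p-\Delta(D)=(m_++\tau_+)(x+y+1+m_-x)+(m_-+\tau_-)(x+y+1+m_+y).
\]
Substitute \eqref{eq:p} and use $\tau_++\tau_-=2$. With $c=x(y-1)+y(x-1)\ge0$, the result is
\begin{equation}\label{eq:delta}
\Delta(D)=(c-1)(m_++m_-)+c\,m_+m_-+\tau_+m_+y+\tau_-m_-x .
\end{equation}
Note that $c=0$ only for $x=y=1$, and $c=1$ only for $\{x,y\}=\{1,2\}$.

\medskip
\noindent{\bf Claim.} {\it We have $\Delta(D)\ge0$, with equality only if $x=y=\tau_+=\tau_-=1$ and $m_+m_-=0$.}
\medskip

The claim, the formulas \eqref{eq:p} and \eqref{eq:delta}, and the restrictions on the steps in Lemma~\ref{lem:path} are unchanged when we exchange the signs $\pm$ and exchange $x$ with $y$. Also, $m_+=m_-=0$ would give $r_2=1$, that is, $q=p-1$. So in proving the claim we may assume that $m_-\ge m_+$ and $m_-\ge1$.

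\medskip
\noindent{\bf Case 1.} {\it $m_-=1$.}
By \eqref{eq:delta}, $\Delta(D)>0$ unless $c=0$, or $c=1$ and $m_+=0$. By \eqref{eq:p}, the first alternative gives $p\in\{5,8\}$, and the second gives $p\in\{7,8\}$. Both are excluded.

\medskip
\noindent{\bf Case 2.} {\it $m_-\ge2$.}
By Lemma~\ref{lem:path}(1) and (3), the pattern $A_+A_+$ does not occur, so $m_+\le1$. If $m_+=1$, both stars of an edge are next to a step $A_+$, so $\tau_-=2$. If $m_+=0$, the two stars are adjacent, so $\tau_-\ge1$. For $c\ge1$, \eqref{eq:delta} now gives $\Delta(D)\ge\tau_-m_-x>0$. For $c=0$ it gives
\[
\Delta(D)=(\tau_--1)(m_--m_+)\ge0,
\]
with equality only if $\tau_-=1$ and $m_+=0$. This proves the claim.

\medskip
Finally, suppose that $\Delta(D)=0$. Then $x=1$, so $A_-=(1,0)$ by \eqref{eq:order}. Hence $q=-Y(A_-)=m_++2$, and $p=q(m_-+2)-1$ by \eqref{eq:p}. As $m_+m_-=0$, we get $q=2$ or $q=(p+1)/2$. Applying $X$ to \eqref{eq:period} gives
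\[
n/t=(m_++1)(m_-+2)+(m_-+1)=p .
\]
So $\Delta(D)=0$ reads $p(r-s)=1$. \qed

\section{Proof of Main Theorem~\ref{thm:main}}
\label{sec:proof}

Suppose that $\alpha_s$ and $\alpha_{s'}$ are homotopic as unoriented loops. Then $u_s$ is conjugate to $u_{s'}$ or $u_{s'}^{-1}$ in $G(K(r))$, but not in $F(a,b)$. By Proposition~\ref{prop:flat}, no disk diagram satisfies Hypothesis~A. So both words are nontrivial in $G(K(r))$, by Lemma~\ref{lem:diagram}(1). Lemma~\ref{lem:diagram}(2) then provides an annular diagram satisfying Hypothesis~A. Let $D$ and $D'$ be its exterior faces.

The assumptions on $r$ also hold for $1-r$. Hence Proposition~\ref{prop:local} and symmetry give $\Delta(D)\ge0$ and $\Delta(D')\ge0$. By Proposition~\ref{prop:global}, both are zero. Since $s\ne s'$, the equality statement of Proposition~\ref{prop:local} shows that
\[
\{s,s'\}=\{r-1/p,\ r+1/p\},
\]
and that both $q$ and $p-q$ belong to $\{2,(p+1)/2\}$. Their sum $p$ is then $4$, $(p+5)/2$ or $p+1$. Each possibility contradicts $p\ge9$. \qed

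\begin{remark}
The bound $p\ge9$ cannot be lowered. For the Whitehead link $K(3/8)$, the loops $\alpha_{1/6}$ and $\alpha_{3/10}$ are homotopic \cite{LS2}. For both slopes we have $x=y=m_+=m_-=1$, and the right side of \eqref{eq:delta} vanishes.
\end{remark}

\end{document}
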